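# How Many Queries Does It Take to Count Triangles by Crawling?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bera and Seshadhri (KDD '20) gave a sublinear algorithm, TETRIS, that estimates the triangle count of a graph by crawling from one seed vertex. We improve their bound and determine the query complexity of this problem. The answer is an explicit function of the edge count $m$, the triangle count, the degeneracy and the relaxation time, and it holds over the whole range of these parameters.

If adjacency lists can be read by index, our upper and lower bounds agree up to a constant factor, for constant accuracy and confidence. If only random neighbors are available, as for TETRIS, they agree up to one factor of $\log m$. We show that this factor is necessary for some parameters. Our algorithm, TRACE, needs no advance estimate of the number of edges or triangles.

## 1 Introduction

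Many networks can be inspected only by following links from a known vertex. This makes triangle counting hard for two reasons. Random edges are expensive, since each nearly independent one costs a walk. The size of the graph is also unknown, so an observed triangle density does not directly give a count.

Bera and Seshadhri [BS20a] gave the first provably sublinear algorithm in this setting. Consider a graph with $n$ vertices, $m$ edges, $T$ triangles, degeneracy $\alpha$ and mixing time $\ell_{\rm mix}$. Assign each triangle to the edge joining its two lowest-degree vertices, and let $t_{\max}$ be the largest number assigned to one edge. Their main theorem bounds the queries of TETRIS by

$$
O\!\left(\frac{\log(1/\delta)\log n}{\varepsilon^2}\left(\frac{m\,\ell_{\rm mix}\,t_{\max}}{T}+\frac{m\alpha}{T}+\ell_{\rm mix}\sqrt m\right)\right).\tag{1}
$$

A recent survey [Sur26] lists better algorithms for this model, especially under slow mixing, as a research direction. We address the following question.

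*What is the least number of queries with which a crawler can estimate the triangle count?*

### 1.1 Problem description

The input $G=(V,E)$ is simple and connected. An *$(\varepsilon,\delta)$-estimator* returns a number in $(1\pm\varepsilon)T$ with probability at least $1-\delta$.

**Access to the graph.** The algorithm starts at an arbitrary seed and may query only vertices it has seen. In the *random walk access model* of [BS20a], a query returns a degree, returns a uniformly random neighbor, or tests whether a pair is an edge. The *list model* also allows asking for the $i$-th neighbor of a vertex. We set

$$L=\log_2(2m)\ \text{ in the random walk access model},\qquad L=1\ \text{ in the list model}.$$

**What the algorithm is told.** It receives an integer upper bound $\tau$ on the relaxation time, that is, the inverse spectral gap of the lazy walk. One may always take $\tau=O(\ell_{\rm mix})$. Conversely, the lazy walk mixes in $O(\tau\log m)$ steps [LP17, Ch. 12].

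**Definition 1.1.** The *load* $\kappa$ of $G$ is the least $k$ for which every triangle can be assigned to one of its edges, with no edge receiving more than $k$ triangles.

The algorithm also receives $\beta\in\{1,2,\dots,\infty\}$ with $\beta\ge\kappa$. The choice $\beta=\infty$ promises nothing. Any known upper bound on $\alpha$ or on $t_{\max}$ is also a valid choice (Lemma 3.1).

**Complexity measure.** We count queries only. All constants in $O$, $\Omega$ and $\Theta$ are absolute.

### 1.2 Our contributions

**A faster algorithm.** TRACE (Triangle Races And Collision Estimators) replaces $t_{\max}$ in (1) by $\min\{\beta,T^{1/3}\}$ and removes the factor $\log n$ from the first two terms. It also improves the last term polynomially when the graph mixes slowly or has many more triangles than edges. It decides by itself when to stop.

**Matching lower bounds.** In the list model, every term of the new bound is necessary, for all feasible parameters.

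**A separation between the models.** Having only random neighbors costs at most a factor $O(\log m)$ in our bound, and sometimes that factor must be paid.

### 1.3 Main Theorem

Put $\rho=m^{3/2}/T$ and

$$M_L=\min\Big\{\sqrt{m\tau L},\ \ \tau\rho+\frac{m}{\sqrt T},\ \ \tau\rho+\rho^2\Big\},$$

$$\Phi_L=\min\Big\{mL,\ \ \frac{m\tau\min\{\beta,T^{1/3}\}}{T}+\frac{m\alpha}{T}+\tau\Big(L+\log\big(2+\tfrac m\tau\big)\Big)+M_L\Big\}.$$

If $T=0$, the terms containing $T$ are read as $\infty$.

**Theorem 1.2.** *Let $0<\varepsilon\le1$ and $0<\delta\le1/3$. In either model there is an algorithm, given only $\tau,\beta,\varepsilon,\delta$, that with probability at least $1-\delta$ returns a number in $(1\pm\varepsilon)T$ after $O(\varepsilon^{-2}\log(1/\delta)\,\Phi_L)$ queries.*

Every graph has $\alpha\le\sqrt{2m}$ and $T\le m\kappa$, so the next theorem covers all feasible parameters up to constant factors.

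**Theorem 1.3.** *There are constants $C,c>0$ with the following property. Let $m,T,\alpha,\tau$ be positive integers and $\beta\in\{1,2,\dots,\infty\}$, with $\alpha\le\sqrt m$ and $T\le m\min\{\alpha,\beta\}$.*

*Call a graph* legal *if its relaxation time is at most $C\tau$ and its load is at most $C\beta$. Call it* typical *if, in addition, its degeneracy is at most $C\alpha$ and its edge and triangle counts are within a factor $C$ of $m$ and $T$.*

*In the list model, every $(1/3,1/3)$-estimator for legal graphs makes more than $c\,\Phi_1$ queries with probability at least $1/5$ on some typical graph.*

Scaling the parameters by constants changes $\Phi_1$ by a constant factor. Hence **the query complexity in the list model is $\Theta(\Phi_1)$**. When $\beta=\alpha$, all graphs in the proof have degeneracy $O(\alpha)$, so this also settles the problem under a promise on the degeneracy.

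In the random walk access model, the complexity lies between $\Omega(\Phi_1)$ and $O(\Phi_L)=O(\Phi_1\log m)$. Since $\Phi_1\le m$, the next result shows that no smaller factor works for all parameters.

**Theorem 1.4.** *For infinitely many $m$ there is $\tau=O(m^{3/2})$ such that the following holds in the random walk access model. Every $(1/3,1/3)$-estimator for graphs of degeneracy $2$ and relaxation time at most $\tau$ makes $\Omega(m\log m)$ queries, with probability at least $1/5$, on some such graph with $m$ edges and one triangle.*

To compare with (1), note that choosing the walk length of TETRIS requires a bound on $t_{\max}$, which we may use as $\beta$. Theorem 1.2 then implies the bound (1), and it is often polynomially stronger. The following examples ignore logarithms.

| Parameters | Bound (1) | Theorems 1.2 and 1.3 |
|---|---|---|
| $T=m$; $\alpha,\beta,t_{\max}=O(1)$; $\tau=\sqrt m$ | $m$ | $m^{3/4}$ |
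| $T=t_{\max}=\Theta(\sqrt m)$; $\alpha,\beta,\tau=O(1)$ | $m$ | $m^{1/2}$ |
| $T=m^{7/5}$; $\beta=\infty$; $\tau=O(1)$ | $m^{1/2}$ | $m^{1/5}$ |

We do not determine the optimal dependence on $\varepsilon$ and $\delta$. In the random walk access model, we also do not determine the exact logarithmic factor at every parameter setting.

### 1.4 Main Ideas and Challenges

Like TETRIS, we estimate $T/m$ and $m$ separately. Both estimates try to replace fresh edges, which cost $\tau$ queries each, by local queries, which cost one.

For $T/m$, the number of edges needed depends on how evenly triangles are assigned to edges. A known remedy is to favor the edge lying in the fewest triangles [BS20b]. We do this without thresholds or bias. The three edges of a triangle each search for a triangle, and the slowest is selected. This race is as good in second moment as the best possible assignment, up to a constant.

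For $m$, capture and recapture with a breadth-first ball gives $\sqrt{m\tau L}$. When $T\gg m$ one can do better, because many triangles force many edges between vertices of large degree. Independent samples are then often adjacent or share a neighbor. The difficulty is that the relevant degree is unknown. We weight these coincidences by degree and truncate the weights at a single parameter, which can be found by doubling at no logarithmic loss. The same coincidences certify that the walk has mixed.

The lower bounds use rapidly mixing blocks with many pendant vertices. A few pendant vertices lead to other blocks, and the algorithm must inspect many of them to find one that does.

## 2 Related Work

The crawling model goes back to Dasgupta, Kumar and Sarlós [DKS14] and Chierichetti et al. [CDK+16]. The closest work to ours is [BS20a], whose sampling of edges in proportion to their smaller endpoint degree we retain.

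Sublinear triangle counting with uniform vertices is studied in [ELRS15, ERS20]. With uniform edges and known $m$, the following bounds hold, up to factors polynomial in $\log n$ and $1/\varepsilon$. Assadi, Kapralov and Khanna [AKK19] obtain $m^{3/2}/T$. Bishnu, Chanda and Mishra [BCM26] obtain $m\alpha/T$ when $\alpha$ is known. Eden, Rubinfeld and Vasilyan [ERV25] obtain $m\alpha/T+m/T^{2/3}$ when it is not. Simulating these algorithms directly by walks multiplies $m\alpha/T$ by the mixing time, and leaves $m$ to be estimated. Tětek and Thorup [TT22] show that $O(\varepsilon^{-2}m/T^{2/3})$ uniform edges suffice if whole neighborhoods can be read at unit cost.

Graph size has been estimated from collisions [KLS11], from edges between samples [KBM12], and from common neighbors [KH15]. Ben-Hamou, Oliveira and Peres [BOP18] estimate $m$ within a constant factor in $O(\tau^{3/4}\sqrt{m/d_{\min}})$ walk steps, where $d_{\min}$ is the minimum degree. They also give a bound of $O(\tau^{5/6}\sqrt n)$ steps after mixing. Beretta, Chakrabarty and Seshadhri [BCS25] use pair queries to estimate the average degree faster. Our edge estimators build on these statistics. We add the weighting, the stopping rule and the analysis in terms of $T$.

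Several of our hard instances adapt known ones. Hiding a dense piece appears in [ELRS15, ERV25], and hiding pieces from a crawler in [CH18]. The $m\alpha/T$ instance follows [ER18, ERS20, BCM26]. Slowed-down expanders of two sizes appear in [BOP18], and disjoint unions of cliques in [BCS25]. Our instances must control all the parameters at once, be connected, and withstand adaptive pair queries.

## 3 Preliminaries

Write $d_v$ for the degree of $v$, ${\rm vol}(S)=\sum_{v\in S}d_v$, and $\pi(v)=d_v/2m$. For an edge $e=uv$, let $d_e=\min\{d_u,d_v\}$, and let $c_e$ be the number of triangles containing $e$. The next facts are standard. The first is due to Chiba and Nishizeki [CN85].

**Lemma 3.1.** *We have $\sum_e d_e\le2m\alpha$ and $\kappa\le\min\{t_{\max},\alpha,(6T)^{1/3}\}$.*

*Proof.* Order the vertices so that each has at most $\alpha$ later neighbors. Bounding $d_e$ by the degree of the earlier endpoint gives the first claim. Assigning each triangle to its first two vertices gives $\kappa\le\alpha$. The bound $\kappa\le t_{\max}$ holds by definition.

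Finally, repeatedly delete an edge lying in the fewest remaining triangles, and assign those triangles to it. Suppose this number is $k\ge1$ at some step. Every non-isolated vertex then has degree above $k$, so at least $k^2/2$ edges remain. Thus $T\ge k^3/6$. ∎

**Breadth-first search.** Our search takes vertices in breadth-first order, breaking ties by label. It reads the degree of each vertex and then its neighbors. With random neighbor queries, it samples until all $d_v$ neighbors have appeared, which takes $O(d_vL)$ expected queries. So, for $1\le x\le2m$, the vertices whose degrees it has read reach volume $x$ after $O(xL)$ expected queries. The whole graph takes $O(mL)$ expected queries.

**Streams.** Let $Q$ be the transition matrix of $\tau$ lazy steps. On mean-zero functions in $L^2(\pi)$, its norm is at most $(1-1/\tau)^\tau\le1/e$. A *stream from $\sigma$* is a Markov chain $v_1,v_2,\dots$ with matrix $Q$ and $v_1\sim\sigma$. It is *stationary* if $\sigma=\pi$.

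A *probe* $\xi_i$ consists of $v_i$ and the outcome of a fixed local experiment, run at $v_i$ with fresh randomness. The *cost* of a procedure is $\tau$ per stream vertex plus one per other query. The queries needed to draw $v_1$ are counted separately.

**Lemma 3.2.** *Let $(\xi_i)$ and $(\xi'_j)$ be probes of the same kind on two independent stationary streams.*

1. *For every $f$, we have ${\rm Var}\sum_{i\le k}f(\xi_i)\le3k\,\mathbb Ef^2$.*
2. *Let $K$ be symmetric and put $g(\xi)=\mathbb E[K(\xi,\xi')\mid\xi]$. If $\Pi\subseteq[k]^2$ has $w$ entries in every row and column, then*
$${\rm Var}\sum_{(i,j)\in\Pi}K(\xi_i,\xi'_j)\le6kw^2\,\mathbb Eg^2+9kw\,\mathbb EK^2.$$

*Proof.* The probes form a stationary Markov chain. Its operator $R$ averages over the local experiment and then applies $Q$, so it has norm at most $1/2$ on mean-zero functions. Item 1 follows from $\sum_{j\in\mathbb Z}2^{-|j|}=3$.

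For item 2, use the Hoeffding decomposition $K=\mathbb EK+g_0(\xi)+g_0(\xi')+K_0$. Here $g_0=g-\mathbb EK$, and $K_0$ has mean zero in each argument, with $\mathbb EK_0^2\le\mathbb EK^2$. The three random sums are uncorrelated. By item 1, each of the first two has variance at most $3kw^2\mathbb Eg^2$.

The covariance of $K_0(\xi_i,\xi'_j)$ and $K_0(\xi_{i'},\xi'_{j'})$ is $\langle K_0,(A\otimes B)K_0\rangle$, where $A$ and $B$ are $R^{|i-i'|}$ and $R^{|j-j'|}$ or their adjoints. It is therefore at most $2^{-|i-i'|-|j-j'|}\mathbb EK^2$. Summing gives the last term. ∎

**Lemma 3.3.** *Let $0<\eta\le1/2$. Let $X_1,X_2,\dots$ be random variables, not necessarily independent, whose means satisfy $\mu_{j+1}\ge2\mu_j>0$. Let $j^*$ be the first index with $\mu_j\ge2H$, and assume ${\rm Var}X_j=O(\mu_j)$ for $j\le j^*$. Let $J$ be the first index with $X_J\ge H$. Then $J\le j^*$ and $X_J\in(1\pm\eta)\mu_J$, except with probability $O(1/(\eta^2H))$.*

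*Proof.* If $\mu_j<H/2$, Chebyshev's inequality gives $\Pr[X_j\ge H]=O(\mu_j/H^2)$. These bounds sum to $O(1/H)$. At most three indices $j\le j^*$ remain. Each has $X_j\in(1\pm\eta)\mu_j$ except with probability $O(1/(\eta^2H))$, and then $X_{j^*}\ge H$. ∎

## 4 The Main Result and TRACE

Put $\eta=\varepsilon/10$. Let $H$ be the least power of two above $C_0/\eta^2$, where $C_0$ is a large constant.

A *trial* on an edge $e$ draws a random neighbor of its lower-degree endpoint and tests whether it completes a triangle with $e$. Each triangle containing $e$ is found with probability $1/d_e$.

A *race* on a triangle treats its three edges independently. On each edge $e$, it makes trials until one succeeds, and gives each trial an independent exponential duration of rate $d_e$. It *selects* the edge whose total duration is largest.

> **Algorithm 1: TRACE.** Alternate queries between the steps below and a full breadth-first search. If the search finishes first, return the exact count.
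>
> 1. Set $\sigma^*\leftarrow$ BurnIn, and then $\hat m\leftarrow$ EdgeCount$(\sigma^*,\varepsilon)$.
> 2. Start a new stream from $\sigma^*$. For $r=1,2,4,\dots$:
>    - Set $\gamma=\min\{\beta,\sqrt{H\hat m/r}\}$ and $X=0$.
>    - At each of the next $r$ stream vertices, choose a random incident edge $e$ and make ${\rm Poisson}(d_e/\gamma)$ trials on it.
>    - Whenever such a trial finds a triangle, run a fresh race on it. Add $1$ to $X$ if $e$ is selected.
>    - If $X\ge H$ at the end of the round, return $\hat m\gamma X/r$.

EdgeCount uses two statistics. Each has a *score* $Y\ge1$ and a symmetric *kernel* $K_\Lambda$ with a truncation parameter $\Lambda$.

**The pair statistic.** The score at a vertex is $Y=d_e^2$ for a random incident edge $e$. A probe is just a vertex, and

$$K_\Lambda(u,u')=\mathbf 1[uu'\in E]\,\frac{\min\{\Lambda,d_{uu'}^2\}}{d_ud_{u'}}.$$

**The wedge statistic.** Put $Y(u,x,u')=d_x\min\{d_u,d_{u'},\tau^2\}$. The score at $u$ is this value on a two-step simple random walk $u,x,u'$. A probe is a vertex $u$ with $\tau$ independent random neighbors $x_1,\dots,x_\tau$, and

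$$K_\Lambda(\xi,\xi')=\sum_{a,b\le\tau}\mathbf 1[x_a=x'_b]\,\frac{\min\{\Lambda,Y(u,x_a,u')\}}{\tau^2d_{x_a}}.$$

> **Algorithm 2: EdgeCount$(\sigma,\varepsilon)$.** Run four estimators in parallel at equal rates of cost, and return the first answer. They use independent streams from $\sigma$.
>
> *Ball estimator* (one stream). For $k=1,2,4,\dots$:
>
> 1. Continue a breadth-first search until it has made $k\tau$ queries or has finished. Let $S$ be the set of vertices whose degrees it has read, and put $\Lambda={\rm vol}(S)$.
> 2. Let $Z=|\{i\le k:v_i\in S\}|$. If $Z\ge H$, return $k\Lambda/(2Z)$.
>
> *Wide pair, narrow pair and wide wedge estimators* (three streams each). The streams supply scores $Y_i$, probes $\xi_i$ and probes $\xi'_j$, respectively. For $\Lambda=1,2,4,\dots$, reusing all earlier samples and answers:
>
> 1. Let $k$ be the least power of two with $X:=\sum_{i\le k}\min\{1,Y_i/\Lambda\}\ge H$.
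> 2. Put $w=k/H$ (wide) or $w=1$ (narrow).
> 3. Let $Z$ be the sum of $K_\Lambda(\xi_i,\xi'_j)$ over all $i,j\le k$ with $\lceil i/w\rceil=\lceil j/w\rceil$.
> 4. If $Z\ge H$, return $\Lambda wX/(2Z)$.

> **Algorithm 3: BurnIn.**
>
> 1. Run a breadth-first search until the set $S$ of vertices with known degree has volume at least $\tau$ or equals $V$. Let $\sigma_b$ be the distribution obtained by choosing a vertex of $S$ in proportion to its degree and taking $b\tau$ lazy steps.
> 2. For $b=b_0,2b_0,4b_0,\dots$, where $b_0$ is a large constant, run EdgeCount$(\sigma_b,1)$. Abandon an estimator when its cost would exceed $b\tau$ or its $\Lambda$ exceeds $\tau e^b$. If some estimator answers, return $\sigma_{2b}$.

The guarantees of these two procedures are proved in the appendices.

**Theorem 4.1.** *Suppose $\sigma=\pi$. With probability at least $0.98$, each of the four estimators, if run to completion, returns a value in $(1\pm3\eta)m$ using only $\Lambda\le64m$, and one of them has cost $O(H(\tau+M_L))$.*

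**Theorem 4.2.** *With probability at least $0.95$, BurnIn makes $O(\tau L+\tau\log(2+m/\tau)+M_L)$ queries and returns a distribution within total variation distance $10^{-3}$ of $\pi$. One sample from that distribution obeys the same query bound.*

### 4.1 Theoretical Analysis of TRACE

We first show that races spread the triangles evenly. Let $p(\Delta,e)$ be the probability that a race on the triangle $\Delta$ selects $e$, and put $a_e=\sum_{\Delta\ni e}p(\Delta,e)$.

**Lemma 4.3.** *We have $\sum_ea_e=T$ and $\sum_ea_e^2\le9\kappa T$. The expected number of queries in a race, summed over all triangles, is $O(m\alpha)$.*

*Proof.* Each race selects one edge, so $\sum_ea_e=T$.

Trials on $e$ arrive at rate $d_e$ and succeed with probability $c_e/d_e$. The duration of $e$ is therefore exponential with rate $c_e$. For distinct edges $e,f$ of $\Delta$, this gives $p(\Delta,e)\le c_f/(c_e+c_f)$. Hence $c_e\,p(\Delta,e)\le c_f$, and this also holds when $f=e$.

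Fix an assignment $\Delta\mapsto f(\Delta)$ of load $\kappa$. Since $a_e\le c_e$,

$$\sum_ea_e^2\le\sum_\Delta\sum_{e\in\Delta}c_e\,p(\Delta,e)\le3\sum_\Delta c_{f(\Delta)}\le3\kappa\sum_fc_f=9\kappa T.$$

A race makes $d_e/c_e$ expected trials on $e$. Finally, $\sum_\Delta\sum_{e\in\Delta}d_e/c_e\le\sum_ed_e\le2m\alpha$. ∎

**Lemma 4.4.** *Suppose $T\ge1$, the value $\hat m\in(1\pm3\eta)m$ is fixed, and the stream in step 2 is stationary. With probability at least $0.98$, step 2 returns a value in $(1\pm\varepsilon)T$ at cost*
$$O\!\left(H\cdot\frac{m\tau\min\{\beta,T^{1/3}\}+m\alpha}{T}\right).$$

*Proof.* Each chosen edge $e$ is uniform in $E$. Given $e$, its contribution to $X$ is Poisson with mean $a_e/\gamma$. Lemmas 3.2 and 4.3 give

$$\mu:=\mathbb EX=\frac{rT}{m\gamma},\qquad{\rm Var}X\le3\mu\Big(1+\frac{9\kappa}{\gamma}\Big).$$

In the first round $\gamma\ge\min\{\beta,\sqrt{2m}\}\ge\kappa$, so $\mu\le1$. Between rounds, $\mu$ grows by a factor in $[2,2\sqrt2]$. Let $r^*$ be the first round with $\mu\ge2H$. Then $\mu\le6H$ in all rounds up to $r^*$.

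In these rounds $\kappa\le5\gamma$. This is clear if $\gamma=\beta$. Otherwise $\mu=H(\hat m/m)T/\gamma^3$, so $\gamma^3\ge T/12$ and Lemma 3.1 applies. Thus ${\rm Var}X=O(\mu)$. By Lemma 3.3, with probability at least $0.99$ the loop stops by round $r^*$ with $X\in(1\pm\eta)\mu$. Its output then lies in $(1\pm5\eta)T$.

In one round, the stream costs $r\tau$, and the trials outside races cost $O(r\alpha/\gamma)$ in expectation. Each triangle is raced $3r/(m\gamma)$ times in expectation, so the races also cost $O(r\alpha/\gamma)$. The expected cost through round $r^*$ is a geometric sum, bounded by

$$O\big(r^*\tau+r^*\alpha/\gamma^*\big)=O\big(Hm(\tau\gamma^*+\alpha)/T\big),$$

where $\gamma^*$ is the value of $\gamma$ in round $r^*$. In that round $2H\le\mu\le2HT/(\gamma^*)^3$, so $\gamma^*\le\min\{\beta,T^{1/3}\}$. Markov's inequality finishes the proof. ∎

*Proof of Theorem 1.2.* The full search finishes within $O(mL)$ queries with probability at least $0.99$. If $T=0$, it is the only part of TRACE that can return a count.

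Suppose $T\ge1$, and condition on a successful outcome of BurnIn. TRACE then starts eleven streams. They can be coupled to independent stationary streams, except with probability $0.011$. By Theorems 4.1 and 4.2 and Lemma 4.4, TRACE is accurate and makes $O(\varepsilon^{-2}\Phi_L)$ queries, except with probability

$$0.01+0.05+0.011+0.02+0.02<1/8.$$

Run $O(\log(1/\delta))$ independent copies in parallel. Stop when three quarters of them have answered, and return the median answer. By the Chernoff bound, with probability at least $1-\delta$ at least four fifths of the copies are both accurate and fast. The median is then accurate and the query bound holds. ∎

## 5 Lower Bounds

### 5.1 Tools

Vertices receive random distinct labels from a fixed large set, so we may regard them as named in order of discovery. In the list model, a random neighbor query can be simulated by two other queries, so we omit it there.

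**Lemma 5.1.** *Let $G_0,G_1$ be random inputs and let $T^*$ be a number. Suppose that:*

- *with probability at least $0.99$, $G_0$ is typical and has at most $T^*$ triangles;*
- *with probability at least $0.99$, $G_1$ is legal and has more than $2T^*$ triangles;*
- *for every deterministic algorithm, the transcripts of its first $q$ queries on $G_0$ and $G_1$ are within total variation distance $0.1$.*

*Then every $(1/3,1/3)$-estimator for legal graphs makes more than $q$ queries with probability at least $1/5$ on some typical graph.*

*Proof.* Consider the event of halting within $q$ queries with output at most $4T^*/3$. It has probability at most $1/3+0.01$ on $G_1$, and hence at most $0.45$ on $G_0$. But with probability at least $0.66$, $G_0$ is typical and the output is at most $4T^*/3$. Subtract, and average over $G_0$. ∎

**Blocks.** A *door* is a pendant vertex of a block. For integers $1\le a\le\sqrt b$ and $0\le z\le8b$, define the block $B(b,a,z)$ as follows. Put $s=\lceil16b/a\rceil$. Join $a$ *hubs* completely to $2s$ *rim vertices* $x_i,y_i$, where $i\in\mathbb Z_s$.

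The pairs $x_iy_{i+j}$ with $0\le j<a$ are *slots*, ordered first by $j$ and then by $i$. A slot that is *on* is an edge. A slot that is *off* instead gives each of its two vertices a door, in the same position of the adjacency list. The first $z$ slots are on.

This block has $\Theta(b)$ edges, at least $16b$ doors, exactly $az$ triangles, and degeneracy at most $2a$. Assigning each triangle to its edge between a hub and some $x_i$ shows that the load is at most $\lceil z/s\rceil\le a$.

A *clique block* is a clique on $a\ge3$ vertices with $3a$ doors at each vertex.

We join blocks by *links*. A link is an edge between doors of different blocks, and each door lies in at most one link. Links create no triangles and preserve the degeneracy bounds.

Let $\mathcal E(f)=\sum_{uv\in E}(f(u)-f(v))^2$ and $\mathcal V(f)=\min_c\sum_vd_v(f(v)-c)^2$. The relaxation time is $2\max_f\mathcal V(f)/\mathcal E(f)$ over nonconstant $f$. The following is a simple case of Markov chain decomposition (compare [JSTV04]).

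**Lemma 5.2.** *Consider a graph of linked blocks, with any slots on. If $\mathcal V(f)=O(\tau)\,\mathcal E(f)$ for all $f$ that are constant on blocks, then its relaxation time is $O(\tau)$.*

*Proof.* Fix any $f$ and one block $B$. Let $d^B$ and $\mathcal E_B$ denote degrees and energy within $B$.

For a block with hubs, let $U$ be the rim and let $c_B$ be the mean of $f$ on the hubs. Rim vertices have degree $2a$, so Jensen's inequality gives $\sum_{u\in U}d^B_u(f(u)-c_B)^2\le2\mathcal E_B(f)$. For a clique block, let $U$ be the clique and let $c_B$ be the mean on $U$. Then $\sum_{u\in U}(f(u)-c_B)^2\le\mathcal E_B(f)/a$, so the degree-weighted sum is at most $4\mathcal E_B(f)$.

In both cases, every other vertex $v$ of $B$ has all its neighbors within $B$ in $U$. Sum $(f(v)-c_B)^2\le2(f(v)-f(u))^2+2(f(u)-c_B)^2$ over these edges $uv$. This gives $\sum_{v\in B}d^B_v(f(v)-c_B)^2\le14\mathcal E_B(f)$.

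Let $\bar f$ equal $c_B$ on each block $B$. Links at most double degrees, so $\sum_vd_v(f(v)-\bar f(v))^2\le28\mathcal E(f)$. Since $\mathcal E(g)\le2\sum_vd_vg(v)^2$ for every $g$, we get $\mathcal E(\bar f)=O(\mathcal E(f))$. Hence $\mathcal V(f)\le56\mathcal E(f)+2\mathcal V(\bar f)=O(\tau)\mathcal E(f)$. ∎

A *socket* is a set of doors in one block. A *bank* consists of $\tau$ disjoint sockets of equal size. One of them, chosen uniformly and independently, is *live*. A query *inspects* a socket if it names one of its doors. A bank is *opened* when its live socket is first inspected.

**Lemma 5.3.** *Suppose the blocks form a tree rooted at the block of the seed. Suppose each block is linked to each child through the live socket of a separate bank. Then $q$ queries open at most $8q/\tau$ of these banks in expectation.*

*Proof.* There are at most $2q$ inspections. Until a bank is opened, its live socket is uniform among those not yet inspected. Each of the first $\tau/2$ inspections in a bank thus succeeds with probability at most $2/\tau$. These contribute at most $4q/\tau$ openings in expectation. At most $4q/\tau$ banks receive more inspections. ∎

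An *$N$-skeleton* is the union of three independent uniform perfect matchings, colored $1,2,3$, between two sets of $N$ nodes. By Bordenave and Collins [BC19], its second adjacency eigenvalue tends to $2\sqrt2$ in probability as $N\to\infty$. So, with probability $1-o(1)$, every function $f$ on its nodes satisfies

$$\min_c\sum_x(f(x)-c)^2\le10\sum_{\text{edges }xy}(f(x)-f(y))^2.\tag{2}$$

### 5.2 Proof of Theorem 1.3

We apply Lemma 5.1 five times. Put $a_0=\lceil T/m\rceil\le\min\{\alpha,\beta,T\}$ and $z_0=\lceil T/a_0\rceil\le m$. The block $B_0=B(m,a_0,z_0)$ is typical and has between $T$ and $2T$ triangles. In the first four cases, the seed is a fixed hub.

**(a) A hidden block.** Put $a=\min\{\beta,\lfloor T^{1/3}\rfloor\}$, $b=\lceil T/a\rceil$ and $r=\lceil b/\tau\rceil$. Then $a^2\le b\le2m$, because $T\le m\beta$ and $T\le m^{3/2}$.

Let $G_0=B_0$, and fix $\lfloor16m/r\rfloor$ disjoint sockets of size $r$ in it. To form $G_1$, link a uniformly random one of them to $r$ doors of $B(b,a,4b)$. This at least triples the triangle count, and the load stays at most $\beta$. The new block has volume $O(\tau r)$, so Lemma 5.2 applies.

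The two runs agree until the chosen socket is inspected. We obtain the lower bound

$$\Omega(m/r)=\Omega(\min\{m,\ m\tau/b\})=\Omega\Big(\min\Big\{m,\ \frac{m\tau\min\{\beta,T^{1/3}\}}T\Big\}\Big).$$

This is $\Omega(m)$ if $T$ or $m/\tau$ is bounded. From now on we assume that both exceed a large constant. Since $b\le2m$, we have also proved $\Omega(\tau)$.

**(b) Hidden edges.** Put $a=\min\{\alpha,T\}$, $z=\lceil T/a\rceil\le m$ and $G_0=B(m,a,z)$. Its off slots contain $\Omega(m/z)$ disjoint intervals of length $2z$. To form $G_1$, turn on a uniformly random one of these intervals. This triples the triangle count. Both graphs have relaxation time $O(1)$ and load $O(1+z/s)=O(1+T/m)=O(\beta)$.

The runs agree until a query reads the list position of a changed slot or tests its pair. Each query does this for at most one slot. The lower bound is $\Omega(m/z)=\Omega(\min\{m,m\alpha/T\})$.

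**(c) A remote seed.** Put $h=\lfloor\log_2(m/\tau)\rfloor$ and $C_i=B(2^i\tau,1,0)$ for $0\le i<h$. Let $C_h$ be $B_0$ in $G_0$, and $B(m,a_0,3z_0)$ in $G_1$. For $i<h$, give $C_i$ a bank with sockets of size $2^i$. Link its live socket to fixed doors of $C_{i+1}$ that lie in no bank. The seed is in $C_0$.

Let $f$ equal $f_i$ on $C_i$, and put $x_i=2^{i/2}(f_i-f_h)$. Then $x_i=x_{i+1}/\sqrt2+2^{i/2}(f_i-f_{i+1})$, so $\|x\|_2\le\|x\|_2/\sqrt2+\mathcal E(f)^{1/2}$. Hence $\mathcal V(f)=O(\tau)\|x\|_2^2=O(\tau)\mathcal E(f)$, and Lemma 5.2 applies.

The runs agree until all $h$ banks are opened. Lemma 5.3 and Markov's inequality give the lower bound $\Omega(\tau\log(2+m/\tau))$.

**(d) Blocks that are slow to leave.** Put $b=\max\{\tau,a_0^2\}$ and $N=\lfloor m/b\rfloor$. We prove the lower bound

$$\Omega(\tau\sqrt N)=\Omega(\min\{\sqrt{m\tau},\ \tau\rho\}).$$

By (a), we may assume that $N$ is large.

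Use an $N$-skeleton for $G_0$ and a $4N$-skeleton for $G_1$. Put $\zeta=bT/(ma_0)\le b$. Replace each node by $B(b,a_0,z)$, choosing $z\in\{\lfloor\zeta\rfloor,\lceil\zeta\rceil\}$ independently with mean $\zeta$. Give each block three disjoint banks, one per color, with sockets of size $\lceil b/\tau\rceil$. For every skeleton edge, link the two live sockets of its color in a fixed order.

By (2) and Lemma 5.2, the relaxation time is $O(\tau)$ with probability $1-o(1)$. The expected triangle count of $G_0$ is $2NbT/m\in[T,2T]$, and that of $G_1$ is four times as large. The sum of the values $z$ has variance at most its mean. That mean is at least $T/a_0\ge\min\{T,m/2\}$, which is large. By Chebyshev's inequality, both counts are within a quarter of their means with probability at least $0.999$.

Compare either graph with the same construction on the infinite cubic tree. Expose a skeleton edge when one of its live sockets is first inspected. The runs can be coupled until an exposed edge leads to a known block. After $j$ exposures, the next one does so with probability at most $(j+1)/(N-j)$. Over $\lfloor\sqrt N/20\rfloor$ exposures, these probabilities sum to less than $0.01$.

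By Lemma 5.3, $c\tau\sqrt N$ queries on the tree cause more exposures than this with probability at most $0.01$, if $c$ is small. Both transcripts are therefore within distance $0.02$ of the transcript on the tree.

**(e) Cliques that are hard to recognize.** Assume $T\ge3m$, and put $a=a_0$ and $N=\lfloor m/a^2\rfloor$. We prove the lower bound

$$\Omega(\min\{\sqrt{Na},\ N\})=\Omega(\min\{m/\sqrt T,\ \rho^2\}).$$

Again we may assume that $N$ is large.

The graph $G_0$ has $N$ clique blocks on each of two sides. Split the doors of each clique vertex into $a$ triples, and color the doors of each triple $1,2,3$. Link the triples according to an $Na^2$-skeleton. Each clique vertex lists its clique neighbors in independent random order, followed by its doors in fixed order. The seed is a uniform clique vertex on the left. Define $G_1$ with $4N$ in place of $N$.

The graph $G_0$ has $\Theta(m)$ edges and $2N\binom a3=\Theta(T)$ triangles, and $G_1$ has four times as many. Degeneracy and load are at most $a$. Each block has volume $O(1)$ per triple. So (2) and Lemma 5.2 give relaxation time $O(1)$ with probability $1-o(1)$.

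Whenever a door is returned, we also reveal its linked door, that door's clique vertex, and the index of its triple at that vertex. Queries naming doors then give no further information, and $q$ queries reveal at most $q+1$ clique vertices.

We compare with an infinite tree of clique blocks. In this tree, each link away from the root enters a new block at a uniformly random triple, through the door of the same color. Fix a possible transcript $\theta$ of $q$ queries on the tree. Suppose it meets $h$ cliques and reveals $s_1,\dots,s_h$ of their vertices. Let $j_v$ be the number of distinct positions read among the first $a-1$ in the list of $v$. With $(x)_j$ denoting the falling factorial, put

$$P=\prod_v\frac1{(a-1)_{j_v}},\qquad A=\prod_{i\le h}(a-1)_{s_i-1}.$$

There are $A$ choices for the revealed vertices other than the entry vertices. For each choice, the lists agree with $\theta$ with probability $P$. The entry triples have the recorded indices with probability $a^{-(h-1)}$. So $\theta$ has probability $APa^{-(h-1)}$ on the tree.

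A *placement* maps the revealed vertices of each of the $h$ cliques injectively into some clique of $G_0$, on the side given by the parity of its depth. There are $(Na)^hA$ placements. Call one *good* if it is injective overall and sends no queried pair from different cliques into one clique. In a uniform placement, two vertices from different cliques coincide with probability at most $1/(Na)$. They share a clique with probability at most $1/N$. The fraction of placements that are not good is thus at most

$$\psi=\frac{(q+1)^2}{Na}+\frac qN.$$

For each good placement, the seed, the links and the lists of $G_0$ realize $\theta$ at exactly those vertices with probability at least $(Na)^{-1}(Na^2)^{-(h-1)}P$. These events are disjoint. So $\theta$ has probability at least $(1-\psi)APa^{-(h-1)}$ on $G_0$.

The transcript on $G_0$ is therefore within distance $\psi$ of the transcript on the tree, and the same holds for $G_1$. Taking $q=\lfloor c\min\{\sqrt{Na},N\}\rfloor$ gives $\psi\le0.05$.

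**Combining the bounds.** If $T<3m$, then $\tau\rho\ge\sqrt{m\tau}/3$, and (d) gives $\Omega(M_1)$. Otherwise (d) and (e) together give $\Omega(M_1)$, because

$$M_1\le\min\{\sqrt{m\tau},\tau\rho\}+\min\{m/\sqrt T,\rho^2\}.$$

Cases (a), (b) and (c) cover the remaining terms of $\Phi_1$, each capped at $m$. ∎

### 5.3 Proof of Theorem 1.4

Let $D$ be large. Grow a random tree in which every *node* has $D$ doors, and each door is joined to a new node independently with probability $1/D$. The seed is the root. Attach one triangle to it, using two new vertices. By the total progeny formula [Dwa69], the probability of having exactly $D$ nodes is

$$D^{-1}\Pr[{\rm Bin}(D^2,1/D)=D-1]=\Omega(D^{-3/2}).$$

Let $G_0$ be the graph conditioned on this event. Form $G_1$ by attaching two more triangles at a uniformly random node. Both graphs have degeneracy $2$, $\Theta(D^2)$ edges and diameter $O(D)$. Cauchy–Schwarz along paths gives $(f(u)-f(v))^2=O(D)\mathcal E(f)$ for all $u,v$. So both relaxation times are $O(D^3)$.

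Call a node *reached* if it is the root or the door leading to it has been seen. Put $k=\lfloor D/20\rfloor$ and $q=\lfloor kD(\ln D)/20\rfloor$. We bound the probability of reaching $k$ nodes within $q$ queries in the unconditioned tree.

For each $j\le k$, draw in advance the list positions that random neighbor queries will return at the $j$-th node reached. The first $\lfloor D(\ln D)/10\rfloor$ draws miss at least $D^{0.8}$ of its doors in expectation. By the bounded differences inequality, they miss at least $D^{0.8}/2$ for every $j$, except with probability $\exp(-\Omega(D^{0.6}/\log D))$.

At most $k/2$ nodes receive more queries than that. So, when the $k$-th node is reached, at most $kD(1-D^{-0.2}/4)$ doors have been seen. In order of first appearance, doors lead to new nodes independently with probability $1/D$. By the Chernoff bound, this many doors yield $k-1$ nodes with probability at most $\exp(-\Omega(D^{0.6}))$.

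Conditioning multiplies these probabilities by $O(D^{3/2})$, so they remain $o(1)$. The run on $G_0$ therefore reaches the node chosen for $G_1$ with probability at most $1/20+o(1)$. Until it does, the two runs agree. The argument of Lemma 5.1 gives the lower bound $q=\Omega(m\log m)$. ∎

## A Proof of Theorem 4.1

For either statistic, put $F=\min\{1,Y/\Lambda\}$ and $p_\Lambda=\mathbb EF$, where the score is taken at a stationary vertex.

**Lemma A.1.** *For independent stationary probes $\xi,\xi'$ at vertices $u,u'$, both kernels satisfy*

$$\mathbb EK_\Lambda=\frac{\Lambda p_\Lambda}{2m},\qquad\mathbb E[K_\Lambda\mid\xi]\le\frac\Lambda{2m},\qquad\mathbb E[K_\Lambda\mid u,u']\le1,\qquad\mathbb EK_\Lambda^2\le4\,\mathbb EK_\Lambda.$$

*Proof.* For the pair kernel, the first two claims follow on substituting $\pi(v)=d_v/2m$. The last two follow from $K_\Lambda\le1$.

For the wedge kernel, write $\omega(x)=\min\{\Lambda,Y(u,x,u')\}/(\tau^2d_x)$. Then $\omega(x)\le\min\{1,d_u/\tau^2,d_{u'}/\tau^2\}$. Summing over common neighbors $x$ gives

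$$\mathbb E[K_\Lambda\mid u,u']=\sum_x\frac{\tau^2\omega(x)}{d_ud_{u'}}\le1.$$

A stationary two-step walk equals $u,x,u'$ with probability $1/(2md_x)$, so averaging this identity gives the first claim. The second holds because $x'_b$ has distribution $\pi$ and $\omega(x)\le\Lambda/(\tau^2d_x)$.

For the last claim, condition on $u,u'$ and on $x_a=x'_b=x$. The $(a,b)$ term of $K_\Lambda$ is at most $1$. The terms sharing only the index $a$ have total expectation at most $\tau\omega(x)/d_{u'}\le1$, and similarly for $b$. The remaining terms have total expectation at most $\mathbb E[K_\Lambda\mid u,u']\le1$. So the conditional expectation of $K_\Lambda$ is at most $4$. Multiply by the $(a,b)$ term, take expectations, and sum over $a,b$. ∎

**The ball estimator.** Condition on the randomness of its search. The sets $S$ are nested, so $\mathbb EZ=k\,{\rm vol}(S)/2m$ at least doubles in each round. By Lemma 3.2, ${\rm Var}Z\le3\mathbb EZ$. Lemma 3.3 gives the required accuracy, and $\Lambda\le2m$ always.

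Put $x=\min\{2m,\sqrt{m\tau/L}\}$. With probability at least $0.99$, the search reaches volume $x$ within $O(xL)$ queries. Then $\mathbb EZ\ge2H$ for some $k=O(xL/\tau+Hm/x)$. The cost is $O(k\tau)=O(H(\tau+\sqrt{m\tau L}))$.

**Accuracy of the other estimators.** Define $\nu_\Lambda=\Lambda/(2mp_\Lambda)$ for a wide estimator and $\nu_\Lambda=\Lambda/(2m)$ for the narrow one. We have $p_1=1$ and $p_\Lambda/2\le p_{2\Lambda}\le p_\Lambda$. So $\nu_1<8$, and doubling $\Lambda$ multiplies $\nu_\Lambda$ by a factor in $[2,4]$.

Let $\Lambda^*$ be the first power of two with $\nu_\Lambda\ge8$, and put $p=p_{\Lambda^*}$. Then $\nu_{\Lambda^*}\le32$, which gives

$$\Lambda^*\le64mp\ \ \text{(wide)},\qquad\Lambda^*\le64m\ \ \text{(narrow)}.\tag{3}$$

Call $\Lambda=2^{-i}\Lambda^*$ *level $i$*. At this level $\nu_\Lambda\le2^{5-i}$. Write the sample size at this level as $k=\theta H/p_\Lambda$. It depends only on the stream of scores.

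Suppose $\theta>2^{2+i/4}$. Then the partial sum at the largest power of two not exceeding $2^{2+i/4}H/p_\Lambda$ is below $H$, although its mean is at least $2^{1+i/4}H$. By Lemma 3.2 and Chebyshev's inequality, this has probability $O(2^{-i/4}/H)$. So, except with probability $O(1/H)$, we have $\theta\le2^{2+i/4}$ at every level $i\ge0$. By Lemma 3.3, we also have $X\in(1\pm\eta)kp_\Lambda$ at every level $0\le i<20$, except with probability $O(1/(\eta^2H))$.

Condition on scores with these properties. By Lemmas 3.2 and A.1,

$$\mu:=\mathbb EZ=\frac{kw\Lambda p_\Lambda}{2m},\qquad{\rm Var}Z\le36\mu+\frac{6\mu^2}{kp_\Lambda}.$$

Here $\mu=H\theta^2\nu_\Lambda$ in the wide case and $\mu=H\theta\nu_\Lambda$ in the narrow case. In both cases, $\mu\le2^{9-i/2}H$ and $\mu/(kp_\Lambda)\le2^7$. In particular, ${\rm Var}Z=O(\mu)$.

At a level $i\ge20$ we have $\mu\le H/2$, so $\Pr[Z\ge H]=O(2^{-i/2}/H)$. These bounds sum to $O(1/H)$. At all levels $0\le i<20$ we have $|Z-\mu|\le\eta H/2$, except with probability $O(1/(\eta^2H))$. If the estimator stops at such a level, then $\mu\ge H/2$, so $Z\in(1\pm\eta)\mu$. Its output lies in $(1\pm3\eta)m$.

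At level $0$, the inequalities $H\le X\le2kp$ give $\theta\ge1/2$, and hence $\mu\ge2H$. So the estimator stops by $\Lambda^*$, with $k\le4H/p$.

**Their cost.** As $\Lambda$ grows, $k$ and $w$ are nondecreasing powers of two. The sets of compared pairs are therefore nested, and the total cost is that of the last level. This is $O(H\tau/p)$, plus $kw=O(H/p^2)$ pair queries for the wide pair estimator. It remains to bound $p$, and we may assume $T\ge1$. Below, $F$ is taken at $\Lambda=\Lambda^*$.

Assign each triangle to the edge joining its two lowest-degree vertices. An edge $e$ receives at most $d_e$ triangles. If $d_e>\sqrt m$, it receives at most $2\sqrt m$, because at most $2\sqrt m$ vertices have degree above $\sqrt m$. So a uniform edge satisfies $\mathbb E\min\{d_e,\sqrt m\}\ge T/(2m)$.

*Wide pair.* Considering the cases $F=1$ and $F<1$ shows that $\min\{d_e,\sqrt m\}\le\sqrt m\,F+\sqrt{\Lambda^*F}$. By Jensen's inequality and (3),

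$$\frac T{2m}\le\sqrt m\,p+\sqrt{\Lambda^*p}\le9\sqrt m\,p.$$

Thus $1/p\le18\rho$, and the cost is $O(H(\tau\rho+\rho^2))$.

*Narrow pair.* Suppose that at least $T/2$ triangles have all their degrees above $\sqrt m$. By the assignment above, at least $T/(4\sqrt m)$ edges have $d_e>\sqrt m$. By (3), $F\ge1/64$ on these edges. Thus $1/p\le256\rho$, and the cost is $O(H\tau\rho)$.

*Wide wedge.* Otherwise, at least $T/2$ triangles have a lowest-degree vertex $x$ with $d_x\le\sqrt m$. Let $D$ be the least degree on a stationary two-step walk. Each such triangle gives two walks with middle vertex $x$. Each of these has probability $1/(2md_x)$ and has $D=d_x$. Hence $\mathbb E\min\{D,\sqrt m\}\ge T/(2m)$.

Since $Y\ge\min\{D^2,D\tau^2\}$, we have

$$\min\{D,\sqrt m\}\le\sqrt m\,F+\sqrt{\Lambda^*F}+\Lambda^*F/\tau^2.$$

Taking expectations and using (3) gives $T/(2m)\le9\sqrt m\,p+64mp^2/\tau^2$. Therefore $\tau/p\le36\tau\rho+16m/\sqrt T$, and the cost is $O(H(\tau\rho+m/\sqrt T))$.

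Each of the three entries of $M_L$ is thus achieved by some estimator, up to an additive $\tau$ and a factor $O(H)$. The total failure probability is $0.01+O(1/(\eta^2H))$, which is at most $0.02$ when $C_0$ is large. ∎

## B Proof of Theorem 4.2

Step 1 of BurnIn takes $O(\tau L)$ queries with probability at least $0.99$. In both of its stopping cases, $\|\sigma_0/\pi-1\|^2_{L^2(\pi)}=2m/{\rm vol}(S)-1\le2m/\tau$. By the norm bound on $Q$ and Cauchy–Schwarz, every vertex $v_i$ of a stream from $\sigma_b$ satisfies

$$|\mathbb E\phi(v_i)-\mathbb E_\pi\phi|\le e^{-b}\sqrt{(2m/\tau)\,\mathbb E_\pi\phi^2}\qquad\text{for all }\phi:V\to\mathbb R.\tag{4}$$

In particular, $\sigma_b$ is within total variation distance $e^{-b}\sqrt{2m/\tau}$ of $\pi$.

**BurnIn does not stop early.** Consider an iteration with $m\ge\tau e^{2b}$. It uses at most $b$ vertices of each stream. Fix a vertex $u$ and put $\phi(u')=\mathbb E[K_\Lambda\mid u,u']$. By Lemma A.1, $0\le\phi\le1$ and $\mathbb E_\pi\phi\le\Lambda/2m$. The two streams of probes are independent, so (4) gives

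$$\mathbb EK_\Lambda(\xi_i,\xi'_j)\le\frac\Lambda{2m}+e^{-b}\sqrt{\Lambda/\tau}.$$

An estimator can answer only if the sum of these kernel values, over $i,j\le b$ and powers of two $\Lambda\le\tau e^b$, is at least $1$. By Markov's inequality, this has probability $O(b^2e^{-b/2})$.

For the ball estimator, condition on its search. Apply (4) to the indicator of the largest of its nested sets that has volume at most $\tau e^b$. It answers with probability $O(be^{-b/2})$.

If $b_0$ is large, these bounds sum to at most $0.01$ over all such iterations. Outside this event, BurnIn stops only when $m<\tau e^{2b}$. Its output $\sigma_{2b}$ is then within distance $\sqrt2\,e^{-b}\le10^{-3}$ of $\pi$.

**BurnIn stops soon enough.** Consider the first iteration with $b\ge C_1(\log(2+m/\tau)+M_L/\tau)$, where $C_1$ is a large constant. Then $\tau e^b\ge64m$, and $\sigma_b$ is within distance $10^{-3}$ of $\pi$. The budget $b\tau$ also exceeds the cost bound of Theorem 4.1 for $\varepsilon=1$.

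The ten streams can be coupled to stationary ones except with probability $0.01$. So this iteration produces an answer with probability at least $0.97$.

An iteration makes $O(b\tau)$ queries, including those needed to start its streams, and these costs form a geometric sum. A sample from $\sigma_{2b}$ takes at most $2b\tau$ queries. The failure probabilities total at most $0.01+0.01+0.03=0.05$. ∎
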